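\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\symdif}{\mathbin\triangle}
\DeclareMathOperator{\thy}{Th}

\title{A short proof of the classification of stable automatic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Hawthorne showed that if \(A\subseteq\Z\) is \(d\)-automatic and the relation
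  \(x+y\in A\) is stable, then \(A\) is a Boolean combination of cosets and of
  the groupless \(F\)-sets of Moosa and Scanlon. A short elementary proof is
  given. It rests on three ladder constructions and assumes only the theorems
  of Myhill--Nerode and Ramsey. In particular it needs neither stable group
  theory nor quantifier elimination for \(F\)-structures.
\end{abstract}

\section{Introduction}

Palac\'in and Sklinos \cite{PS} raised a problem that has guided much of the
work on expansions of the group of integers:
\begin{question}
  Which unary predicates can be added to \((\Z,+)\) without destroying
  stability?
\end{question}
Examples are provided by the \(F\)-sets of Moosa and Scanlon \cite{MS} and by
the geometrically sparse sets of Conant \cite{Con}. Hawthorne \cite{Haw}
answered the question completely for \(d\)-automatic sets, that is, for sets in
which membership can be decided by a finite automaton reading digits in base
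\(d\ge2\). The purpose of this paper is to give a simpler proof of his theorem.

The hypothesis of that theorem is combinatorial. An \emph{\(N\)-ladder} for
\(A\subseteq\Z\) consists of integers \(a_0,\ldots,a_N\) and \(b_0,\ldots,b_N\)
with
\[a_i+b_j\in A\iff i\le j.\]
We call \(A\) \emph{stable} if for some \(N\) it has no \(N\)-ladder. For
\(a\in\Z\) and an integer \(\delta>0\) put
\[C(a;\delta)=\{a+d^\delta a+\cdots+d^{n\delta}a : n\ge0\}.\]
The following is \cite[Theorem 5.1]{Haw}, and is proved below as
Theorem~\ref{thm:main}.
\begin{theorem*}[Hawthorne]
  Every stable \(d\)-automatic subset of \(\Z\) is a finite Boolean combination
  of
  \begin{itemize}
    \item cosets of subgroups of \(\Z\), and
    \item translates of finite sums of sets \(C(a;\delta)\).
  \end{itemize}
\end{theorem*}

The proof in \cite{Haw} has three parts. For sparse \(A\), it classifies the
stable quantifier-free formulas of \((\N,0,S,\delta\N,<)\), deduces that \(A\)
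is definable in the \(F\)-structure on \(\Z\), and applies the quantifier
elimination theorem of \cite{MS}. For non-sparse \(A\), it shows that finitely
many translates of \(A\) cover \(\Z\), by a case analysis involving forbidden
suffixes and extremal words in the loop languages of an automaton. The two are
then joined by a theorem of local stable group theory \cite[Theorem 2.3]{CPT}.
The sparse case was later extended to finitely generated abelian groups
\cite[Theorem 6.3]{Haw2}, but we know of no other proof of the full theorem.

We keep the plan, credited in \cite{Haw} to Conant, of writing \(A\) as the
symmetric difference of a periodic set and a small set. Both halves turn out to
have direct proofs. Section~\ref{sec:thin} treats the small sets, which we call
thin. Its ladder comes from exchanging two adjacent exponents, an idea taken
from the proof of \cite[Proposition 3.3]{Haw}, as is the induction on the
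number of exponents. The difference is that we run this induction on sets of
integers rather than on formulas in the exponents. No projection is then taken,
and so there is no quantifier to eliminate.

Section~\ref{sec:beyond} replaces the other two parts of Hawthorne's proof. If
an automatic set is not thin, then its indicator function contains all prefixes
of some non-zero recurrent word. One ladder shows that for a stable set such a
word is periodic. Another shows that a stable set cannot follow two different
periodic patterns on arbitrarily long intervals. So once we remove one periodic
pattern from \(A\), what remains is thin.

These last two statements are elementary forms of known facts about transitive
weakly almost periodic subshifts, namely that their recurrent points are
periodic and their minimal subset is unique; see \cite{AG,EN}. We prove what we
need directly. Our argument for periodicity combines an observation going back
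to Morse and Hedlund \cite{MH} with Shelah's way of extracting an order from a
splitting type \cite[Chapter I]{She}.

\section{Preliminaries}
\label{sec:prelim}

Fix \(d\ge2\), and let \(\N=\{0,1,2,\ldots\}\). A set \(P\subseteq\Z\),
possibly empty, is \emph{periodic} if \(P+p=P\) for some \(p>0\). For a word
\(\sigma=k_0\cdots k_{n-1}\) over \(\Sigma_\pm=\{-d+1,\ldots,d-1\}\) we write
\([\sigma]=\sum_i k_id^i\).

\begin{definition}
  A set \(A\subseteq\Z\) is \emph{\(d\)-automatic} if the language
  \(L_A=\{\sigma\in\Sigma_\pm^*:[\sigma]\in A\}\) is regular. For any
  \(A\subseteq\Z\) and \(y,y'\in\Z\), we write \(y\sim_A y'\) if
  \[d^ny+r\in A\iff d^ny'+r\in A
    \qquad\text{for all \(n\in\N\) and all integers \(r\) with \(|r|<d^n\).}\]
\end{definition}

Automaticity will be used only through this equivalence relation.

\begin{lemma}
  \label{lem:nerode}
  If \(y\sim_Ay'\) and \(r\in\Sigma_\pm\) then \(dy+r\sim_Ady'+r\). The set
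  \(A\) is \(d\)-automatic if and only if \(\sim_A\) has finitely many classes.
\end{lemma}
\begin{proof}
  The words of length \(n\) represent exactly the integers of absolute value
  less than \(d^n\), and \([\sigma\tau]=d^{|\sigma|}[\tau]+[\sigma]\). So
  \([\tau]\sim_A[\tau']\) says that \(\sigma\tau\in L_A\iff\sigma\tau'\in L_A\)
  for all \(\sigma\). This is preserved by prefixing a letter to both \(\tau\)
  and \(\tau'\), which is the first assertion. The second is the Myhill--Nerode
  theorem for the reversal of \(L_A\), since a language is regular if and only
  if its reversal is (see \cite{Yu}).
\end{proof}

\begin{lemma}
  \label{lem:closure}
  Suppose \(A\) is stable and \(d\)-automatic. Then so are \(A\symdif P\), for
  \(P\) periodic, and \(MA=\{Mx:x\in A\}\), for \(M\) a positive integer.
\end{lemma}
\begin{proof}
  Let \(p\) be a period of \(P\). If \(y\sim_Ay'\) and \(y\equiv y'\pmod p\)
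  then \(y\sim_{A\symdif P}y'\), so \(A\symdif P\) is \(d\)-automatic. If it
  had arbitrarily long ladders, then by pigeonhole it would have arbitrarily
  long ones with \((a_i,b_i)\) constant modulo \(p\). In such a ladder either
  none or all of the sums \(a_i+b_j\) lie in \(P\). Accordingly
  \((a_i),(b_j)\) or \((b_i),(a_{j+1})\) is a ladder for \(A\), contradicting
  stability.

  If \(y\sim_Ay'\) and \(0\le s<M\) then \(My+s\sim_{MA}My'+s\). Indeed, for
  \(|r|<d^n\) the number \(r'=(d^ns+r)/M\) satisfies \(|r'|<d^n\), and
  \(d^n(My+s)+r\in MA\) exactly when \(r'\in\Z\) and \(d^ny+r'\in A\). So
  \(MA\) is \(d\)-automatic. In an \(N\)-ladder for \(MA\) all \(a_0+b_j\) and
  \(a_i+b_N\) are multiples of \(M\), so the numbers \((a_i-a_0)/M\) and
  \((a_0+b_j)/M\) are integers. They form an \(N\)-ladder for \(A\).
\end{proof}

The following notion plays the role that sparsity plays in \cite{Haw}.

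\begin{definition}
  \label{def:thin}
  A set \(A\subseteq\Z\) is \emph{thin} if there are integers \(e,k>0\) such
  that for every \(x\in A\) the number \((d^e-1)x\) is a sum of at most \(k\)
  terms \(\pm d^n\), with \(n\in\N\) and repetitions allowed.
\end{definition}

A word \(w(0)\cdots w(\ell-1)\) over \(\{0,1\}\) \emph{occurs in \(A\)}, at
position \(s\in\Z\), if \(w(x)=1\iff s+x\in A\) for \(0\le x<\ell\). We need a
version of the classical dichotomy between regular languages of polynomial and
of exponential growth (compare \cite[Proposition 7.1]{BM}). The proof is the
usual one.

\begin{lemma}
  \label{lem:dichotomy}
  Suppose \(A\) is \(d\)-automatic and not thin. Then there are words
  \(w_0,w_1,\ldots\) occurring in \(A\) such that \(w_0\) contains a \(1\) and
  each \(w_{n+1}\) contains two disjoint copies of \(w_n\).
\end{lemma}
\begin{proof}
  Form a directed graph on the \(m\) classes of \(\sim_A\), with an edge
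  labelled \(r\) from the class of \(y\) to that of \(dy+r\) for each
  \(0\le r<d\). Call an edge \emph{cyclic} if it lies on a cycle. Call an
  integer \(y\) \emph{live} if \(A\) meets the interval \([d^hy,d^h(y+1))\) for
  some \(h\in\N\).

  Suppose first that at most one cyclic edge leaves the class of each live
  integer. Write \(x\in A\) as \(\varepsilon d^n+\sum_{0\le i<n}r_id^i\) with
  \(\varepsilon\in\{0,-1\}\) and \(0\le r_i<d\), and put \(r_i=0\) for all
  other \(i\). The labels \(r_{n-1},\ldots,r_0\) describe a walk through the
  classes of the live integers \(\lfloor x/d^i\rfloor\). It takes at most \(m\)
  non-cyclic edges, as it cannot return to a vertex that it has left by one.
  By our supposition each run of cyclic edges goes around a single cycle, of
  length at most \(m\), so its labels have period \(e=m!\). Hence
  \(r_{i-e}=r_i\) unless \([i-e,i]\) contains \(-1\), \(n\), or the index of a
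  non-cyclic edge. Thus in
  \[(d^e-1)x=\varepsilon d^{n+e}-\varepsilon d^n+\sum_{i\ge0}(r_{i-e}-r_i)d^i\]
  the last sum has at most \((m+2)(e+1)\) non-zero coefficients, each less than
  \(d\) in absolute value. So \(A\) is thin, contrary to hypothesis.

  Therefore two cycles \(\alpha,\beta\) with different first labels start at
  the class of some live \(y\). The closed walks \(\alpha\beta\) and
  \(\beta\alpha\) have the same length \(\ell\) and different sequences of
  labels. With \(q=d^\ell\), they give \(0\le a<b<q\) such that
  \[y\sim_Aqy+a\sim_Aqy+b.\]
  Let \(h\) witness that \(y\) is live, and let \(w_n\) be the word of length
  \(d^hq^n\) that occurs in \(A\) at position \(d^hq^ny\). Then \(w_0\)
  contains a \(1\). Cut \(w_{n+1}\) into \(q\) blocks of equal length; these
  start at the positions \(d^hq^n(qy+c)\) for \(0\le c<q\). By the displayed
  equivalences, the blocks with \(c=a\) and \(c=b\) equal \(w_n\).
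\end{proof}

\section{Stable thin sets}
\label{sec:thin}

This section proves the theorem for thin sets, where cosets are not needed.

\begin{theorem}
  \label{thm:thin}
  Suppose \(A\) is stable, \(d\)-automatic, and thin. Then \(A\) is a finite
  Boolean combination of translates of finite sums of sets \(C(a;\delta)\).
\end{theorem}

It is easier to work with powers than with geometric sums. By a
\emph{\(q\)-sum of length \(k\)} we mean a set
\begin{equation}
  \label{eq:qsum}
  S=\{b+a_1q^{n_1}+\cdots+a_kq^{n_k}:n_1,\ldots,n_k\ge1\},
  \qquad\text{where }b,a_1,\ldots,a_k\in\Z.
\end{equation}

\begin{proposition}
  \label{prop:qsum}
  Suppose \(B\subseteq\Z\) is stable and \(q>1\) is a power of \(d\) such that
  \(qy\sim_Bq^2y\) for all \(y\in\Z\). Then for every \(q\)-sum \(S\), the set
  \(B\cap S\) is a finite Boolean combination of \(q\)-sums.
\end{proposition}
\begin{proof}
  Write \(S\) as in \eqref{eq:qsum}. We use induction on \(k\); if \(k=0\) then
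  \(B\cap S\) is \(S\) or \(\emptyset\). For \(k>0\) put
  \(s(\bar n)=b+\sum_ia_iq^{n_i}\), and fix an integer \(L\ge1\) with
  \(|b|+\sum_i|a_i|<q^{L-1}\). Call \(\bar n\) \emph{spread} if the numbers
  \(0,n_1,\ldots,n_k\) differ pairwise by at least \(L\).

  \begin{claim}
    Either \(s(\bar n)\in B\) for all spread \(\bar n\), or for none.
  \end{claim}
  \begin{proof}
    Let \(\bar n\) be spread and fix \(i\). Let \(r\) be the sum of \(b\) and
    the terms with exponent below \(n_i\). Then \(|r|<q^{n_i-1}\), and
    \(s(\bar n)=q^{n_i-1}(qy)+r\) for some \(y\in\Z\). As \(qy\sim_Bq^2y\), we
    may add \(1\) to all exponents that are at least \(n_i\) without affecting
    membership in \(B\). In other words, any gap between neighbours among
    \(0,n_1,\ldots,n_k\) can be widened. Two spread tuples whose entries are in
    the same order can be widened to a common tuple. So for spread \(\bar n\),
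    whether \(s(\bar n)\in B\) depends only on the order of the entries.

    If the claim fails, then two orders that differ by an adjacent
    transposition give different answers. After renumbering, the answer is yes
    for an order with \(n_1\) immediately below \(n_2\), and no when these two
    are exchanged. Given \(N\), fix \(n_3,\ldots,n_k\) in the prescribed order,
    and in the place belonging to \(n_1,n_2\) insert numbers
    \(e_0<e_1<\cdots<e_{2N+1}\). Choose all these numbers positive and at
    distance at least \(L\) from each other and from \(0\). Then
    \[a_1q^{e_{2i}}+\Bigl(a_2q^{e_{2j+1}}+b+\sum_{l\ge3}a_lq^{n_l}\Bigr)\in B
      \iff e_{2i}<e_{2j+1}\iff i\le j.\]
    So \(B\) has an \(N\)-ladder for every \(N\), a contradiction.
  \end{proof}

  Let \(T\subseteq S\) be the set of values of \(s\) on tuples that are not
  spread. These are the tuples that satisfy one of finitely many equations
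  \(n_i=c\) (with \(1\le c<L\)) or \(n_j=n_i+c\) (with \(i\ne j\) and
  \(0\le c<L\)). An equation of the first kind lets us absorb \(a_iq^c\) into
  \(b\), and one of the second kind lets us merge two terms into
  \((a_i+a_jq^c)q^{n_i}\). So \(T\) is a finite union of \(q\)-sums of length
  \(k-1\), and by induction \(B\cap T\) is a finite Boolean combination of
  \(q\)-sums. Every element of \(S\setminus T\) is the value of a spread tuple.
  By the claim, \(B\cap S\) is therefore either \(B\cap T\) or
  \((B\cap T)\cup(S\setminus T)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
  Take \(e,k\) as in Definition~\ref{def:thin}, and put \(M=d^e-1\) and
  \(B=MA\). By Lemma~\ref{lem:closure}, \(B\) is stable and \(\sim_B\) has a
  finite number \(m\) of classes. Let \(\delta=e\cdot m!\) and \(q=d^\delta\).
  Multiplication by \(d\) induces a map on the classes, and the \(\delta\)-th
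  iterate of any self-map of an \(m\)-element set is idempotent. So
  \(qy\sim_Bq^2y\) for all \(y\).

  Each element of \(B\) is a sum of at most \(k\) terms \(\pm d^jq^n\) with
  \(0\le j<\delta\) and \(n\ge0\). Treating the terms with \(n=0\) as
  constants, we see that finitely many \(q\)-sums cover \(B\). By
  Proposition~\ref{prop:qsum}, \(B\) is a finite Boolean combination of
  \(q\)-sums \(S\), and so \(A\) is the same combination of the sets
  \(\{x\in\Z:Mx\in S\}\).

  Finally, \(M\) divides \(q-1\) and
  \(\{a(q^n-1):n\ge1\}=C((q-1)a;\delta)\). So if \(S\) is as in \eqref{eq:qsum}
  and \(b'=b+\sum_ia_i\), then \(\{x\in\Z:Mx\in S\}\) is empty when
  \(M\nmid b'\), and otherwise equals
  \[\frac{b'}M+\sum_iC\Bigl(\frac{q-1}Ma_i;\delta\Bigr).\]
  (An empty sum is \(\{0\}=C(0;1)\).)
\end{proof}

\section{Beyond thinness: the periodic part}
\label{sec:beyond}

We now show that periodic sets account for all failures of thinness.

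\begin{theorem}
  \label{thm:periodic}
  Suppose \(A\) is stable and \(d\)-automatic. Then \(A\symdif P\) is thin for
  some periodic \(P\).
\end{theorem}

We start with two lemmas that hold for all stable sets. Say that \(A\)
\emph{matches} \(P\) if the two sets agree on arbitrarily long intervals.

\begin{lemma}
  \label{lem:unique}
  A stable set matches at most one periodic set.
\end{lemma}
\begin{proof}
  Suppose \(A\) matches \(P\) and \(Q\), which have a common period \(p\), and
  suppose \(c\in P\setminus Q\). Choose \(a_0,b_0,a_1,b_1,\ldots\) in turn,
  with \(a_i\in c+p\Z\) and \(b_j\in p\Z\), so that
  \begin{itemize}
    \item \(\{a_0,\ldots,a_j\}+b_j\) lies in an interval on which \(A\) agrees
      with \(P\), and
    \item \(a_i+\{b_0,\ldots,b_{i-1}\}\) lies in an interval on which \(A\)
      agrees with \(Q\).
  \end{itemize}
  Every \(a_i+b_j\) lies in \(P\setminus Q\). So \(a_i+b_j\in A\iff i\le j\),
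  and \(A\) is not stable.
\end{proof}

An infinite word \(g\colon\N\to\{0,1\}\) is \emph{recurrent} if each of its
prefixes appears in it again; that is, if for every \(\ell\) there is \(t>0\)
with \(g(x+t)=g(x)\) for \(0\le x<\ell\). It is \emph{periodic} if one \(t\)
works for all \(\ell\).

\begin{lemma}
  \label{lem:recurrent}
  If every prefix of a recurrent word \(g\) occurs in a stable set \(A\), then
  \(g\) is periodic.
\end{lemma}
\begin{proof}
  Suppose \(g\) is not periodic. Then for every \(a\in\N\) there are
  \(b,c\in\N\) such that
  \begin{equation}
    \label{eq:split}
    g(x+b)=g(x+c)\text{ for }0\le x<a,\qquad g(a+b)=0,\qquad g(a+c)=1.
  \end{equation}
  Indeed, take \(t>0\) with \(g(x+t)=g(x)\) for \(x<a\), and let \(z\) be least
  with \(g(z+t)\ne g(z)\). Then \(z\ge a\), and we let \(b,c\) be \(z-a\) and
  \(z-a+t\) in the appropriate order.

  Start with \(a_0=0\). Given \(a_j\), choose \(b_j,c_j\) satisfying
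  \eqref{eq:split} for \(a=a_j\). Then use recurrence to choose
  \(a_{j+1}>a_j\) with \(g(a_{j+1}+x)=g(a_j+x)\) for all
  \(x\in\{b_0,c_0,\ldots,b_j,c_j\}\). This gives
  \begin{align*}
    &g(a_i+b_j)=0\text{ and }g(a_i+c_j)=1&&\text{if }i\ge j,\\
    &g(a_i+b_j)=g(a_i+c_j)&&\text{if }i<j.
  \end{align*}
  By Ramsey's theorem we may pass to an infinite set of indices, and renumber,
  so that the common value in the second line is the same for all \(i<j\). If
  it is \(1\) then \(g(a_i+b_{j+1})=1\iff i\le j\). If it is \(0\) then
  \(g(c_i+a_j)=1\iff i\le j\). In either case the conditions with \(i,j\le N\)
  involve only a prefix of \(g\), which occurs in \(A\) at some position \(s\).
  Adding \(s\) to one of the two sequences yields an \(N\)-ladder for \(A\).
  As \(N\) is arbitrary, this is a contradiction.
\end{proof}

\begin{proposition}
  \label{prop:match}
  Suppose \(A\) is stable, \(d\)-automatic, and not thin. Then \(A\) matches a
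  non-empty periodic set.
\end{proposition}
\begin{proof}
  Take \(w_0,w_1,\ldots\) from Lemma~\ref{lem:dichotomy}, write
  \(w_{n+1}=u_nw_nv_n\) where \(v_n\) contains a copy of \(w_n\), and let
  \[g=w_0v_0v_1v_2\cdots.\]
  By induction, the prefix \(w_0v_0\cdots v_{n-1}\) of \(g\) is a suffix of
  \(w_n\). So it occurs in \(A\), and it appears in \(g\) again inside \(v_n\).
  By Lemma~\ref{lem:recurrent}, \(g\) has a period \(p\). By pigeonhole there
  is \(c\) such that infinitely many prefixes of \(g\) occur in \(A\) at
  positions in \(c+p\Z\). Hence \(A\) matches \(c+g^{-1}(1)+p\Z\), which is
  non-empty because \(w_0\) contains a \(1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
  If \(A\) is thin, take \(P=\emptyset\). Otherwise \(A\) matches a periodic
  set \(P\) by Proposition~\ref{prop:match}. The set \(A\symdif P\) is stable
  and \(d\)-automatic by Lemma~\ref{lem:closure}. If it were not thin, then by
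  the same proposition it would match a non-empty periodic set \(Q\). But then
  \(A\) would match both \(P\) and \(P\symdif Q\), contradicting
  Lemma~\ref{lem:unique}.
\end{proof}

\section{The general case}

It remains to put the two halves together.

\begin{theorem}
  \label{thm:main}
  Every stable \(d\)-automatic set \(A\subseteq\Z\) is a finite Boolean
  combination of cosets of subgroups of \(\Z\) and translates of finite sums of
  sets \(C(a;\delta)\).
\end{theorem}
\begin{proof}
  By Theorem~\ref{thm:periodic} there is a finite union of cosets \(P\) such
  that \(Z=A\symdif P\) is thin. By Lemma~\ref{lem:closure}, \(Z\) is stable
  and \(d\)-automatic, so Theorem~\ref{thm:thin} applies to it. Thus
  \(A=P\symdif Z\) has the required form.
\end{proof}

As in \cite[Corollary 5.2]{Haw}, a converse comes from \cite[Theorem A]{MS}, by
which the expansion of \((\Z,+)\) by predicates for all cosets and all
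translates of finite sums of sets \(C(a;\delta)\) has a stable theory. That
result is used only for the following corollary.

\begin{corollary}
  For a \(d\)-automatic set \(A\subseteq\Z\), these conditions are equivalent:
  \begin{enumerate}
    \item the theory \(\thy(\Z,+,A)\) is stable;
    \item the set \(A\) is stable;
    \item \(A\) has the form described in Theorem~\ref{thm:main}.
  \end{enumerate}
\end{corollary}
\begin{proof}
  In a stable theory every formula is stable, so (1) implies (2).
  Theorem~\ref{thm:main} shows that (2) implies (3), and the result just quoted
  shows that (3) implies (1).
\end{proof}

\end{document}
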